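\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{clm}{Claim}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{qu}[thm]{Question}

\newcommand{\nat}{\mathbb{N}}
\newcommand{\baire}{\nat^\nat}
\newcommand{\mto}{\rightrightarrows}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\Det}{\operatorname{Det}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\I}{\mathrm{I}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\DIS}{\mathrm{DIS}}
\newcommand{\WKL}{\mathrm{WKL}}
\newcommand{\LPO}{\mathrm{LPO}}
\newcommand{\Inf}{\mathrm{Inf}}
\newcommand{\C}{\mathrm{C}}
\newcommand{\pair}[1]{\langle #1\rangle}
\newcommand{\restr}[2]{#1{\upharpoonright}#2}
\newcommand{\setof}[2]{\{#1\,;\,#2\}}

\begin{document}

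\title{Game characterizations and dual principles in the Weihrauch degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Nobrega and Pauly showed that player $\II$ wins the Wadge game with parameter $\Xi$ for a problem $f$ iff $f$ is continuously Weihrauch-reducible to $\Xi$. They asked for a dual principle $S$ such that player $\I$ wins iff $S$ is reducible to $f$. We give such a principle whenever $\Xi$ is equivalent to a single-valued function, which covers every level of the Baire hierarchy. We show that these are exactly the parameters for which the reduction can be made to depend only on the strategy of player $\I$. Among closed choice principles and problems with two possible answers, they are also the only ones having any dual principle. No discontinuous problem below weak K\H{o}nig's lemma has one, even under the axiom of determinacy, and not even continuum many principles suffice. With three possible answers the classification breaks down: under determinacy there is such a problem which has a dual principle but is not equivalent to any single-valued function.
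\end{abstract}

\maketitle

\section{Introduction}

Much of the strength of Wadge's game \cite{Wad83} comes from its symmetry. A winning strategy for either player is a continuous reduction, so determinacy yields a dichotomy. Nobrega and Pauly \cite{NP19} introduced a version of the game for multi-valued functions, parametrized by a multi-valued function $\Xi$ and an auxiliary map $\pi$, and identified the meaning of a win for one of the players. Throughout, $\leq$ denotes continuous Weihrauch reducibility.

\begin{thm}[Nobrega \& Pauly {\cite[Theorem 3.3]{NP19}}]\label{thm:NP}
Let $\Xi$ be a transparent cylinder and $\pi$ a probe. Player $\II$ has a winning strategy in the $(\Xi,\pi)$-Wadge game for $f$ iff $f\leq\Xi$.
\end{thm}

Every Weihrauch degree contains a transparent cylinder, so every lower cone is described in this way. In \cite[Section 3.2]{NP19} they ask for the other half of the symmetry: a \emph{dual principle} $S$ such that, given determinacy, every $f$ satisfies $f\leq\Xi$ or $S\leq f$.

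Brattka \cite{Bra23} settled the case $\Xi=\id$, where the dual is his discontinuity problem $\DIS$. Pauly and Sold\`a \cite{PS24} found the least discontinuous problem with a prescribed codomain, and a dichotomy at $\C_\nat$ for problems with codomain $\nat$. Mourad \cite{Mou26} found the least discontinuous problems whose domains have bounded Cantor--Bendixson rank. It is remarked in \cite[Section 4.2]{PS24} that, with enough determinacy, a dual can in principle be obtained for every degree. Some restriction is needed, since a least problem not reducible to the meet of two incomparable degrees would lie below both of them. We will see that duals are also missing for many of the standard benchmark problems. (The theorems of \cite{PS24} do not rely on that remark.)

Following \cite{GPV21}, call $\Xi$ \emph{deterministic} if it is equivalent to a single-valued function on Baire space. Our main result is the following. The remaining terms are defined in Sections \ref{sec:games} and \ref{sec:nodual}.

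\begin{thm}\label{thm:main}
To every problem $\Xi$ one can associate an explicit problem $\DIS_\Xi$ so that the following hold.
\begin{enumerate}
\item If $\Xi$ is deterministic or $f$ is single-valued, then player $\I$ has a winning strategy in the $\Xi$-game for $f$ iff $\DIS_\Xi\leq f$.
\item $\Xi$ has a uniform dual, i.e., one whose reduction to $f$ depends only on the strategy of player $\I$, iff $\Xi$ is deterministic.
\item Suppose $\Xi$ has sections, as do the closed choice principles on subspaces of $\baire$ and all problems with codomain $\{0,1\}$. Then $\Xi$ has a dual iff it is deterministic. If it is not, then no family of principles indexed by $\baire$ can take the place of a dual.
\item Assuming $\mathrm{AD}$, there is a problem with codomain $\{0,1,2\}$ which has a dual and is not deterministic.
\end{enumerate}
\end{thm}

Parts (1)--(3) use no determinacy. Part (1) extends Brattka's argument, which in turn follows Myhill's theorem on productive sets \cite{Myh55}. It gives a dichotomy at every level of the Baire hierarchy. The method behind (3) also shows that $\DIS$, $\mathrm{LLPO}$, $\WKL$, $\C_\mathbb{R}$, $\C_{\baire}$ and Ramsey's theorem have no dual. Part (4) shows that neither the uniformity in (2) nor the hypothesis in (3) can be dropped, and by (3) three answers is the least number for which this happens. We do not obtain a description of all degrees with a non-uniform dual; see Question~\ref{qu}.

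Section \ref{sec:prelim} fixes notation. Part (1) is proved in Section \ref{sec:games}, parts (2) and (3) in Section \ref{sec:nodual}, and part (4) in Section \ref{sec:example}. We work in $\mathrm{ZF}+\mathrm{DC}$ unless stated otherwise. Our references are \cite{Kec95} for descriptive set theory and \cite{BGP21} for the standard problems of the Weihrauch lattice.

\section{Problems and plays}\label{sec:prelim}

A \emph{problem} is a multi-valued function $f:{\subseteq}\baire\mto\baire$ with $f(x)\neq\varnothing$ for $x\in\dom f$. A multi-valued function between represented spaces is identified with the problem that sends names of instances to names of solutions. This changes neither its degree nor the games below. The word \emph{single-valued} always refers to problems on $\baire$, and a number $i$ is identified with the constant sequence $i^\nat$. We have $f\leq g$ iff there are continuous partial functions $K,H$ such that for all $x\in\dom f$ we have $K(x)\in\dom g$ and $H(x,w)\in f(x)$ for every $w\in g(K(x))$.

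The pair $\pair{p,q}$ has $p$ as its \emph{even part} and $q$ as its \emph{odd part}. We fix a standard coding $e\mapsto\Phi_e$ of continuous partial functions on $\baire$. Thus $\Phi_e(v)$ is the union of an increasing sequence of finite strings $\Phi_e(v)[n]$, and it is defined when this union is infinite. The string $\Phi_e(v)[n]$ depends only on $\restr{e}{n}$ and $\restr{v}{n}$. Every continuous partial function is extended by some $\Phi_e$, and the smn-theorem holds.

For $p\in\baire$, let $\bar p$ be the finite or infinite sequence obtained by deleting the zeros of $p$ and subtracting $1$ from the other entries. We think of $0$ as a pass. The next lemma is a form of the recursion theorem, cf.\ \cite[Section 2]{Bra23}.

\begin{lem}\label{lem:fix}
For every continuous $F:{\subseteq}\baire\times\baire\to\baire$ there is a total continuous $R$ such that $\overline{R(a)}=F(a,R(a))$ whenever the right-hand side is defined.
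\end{lem}
\begin{proof}
Let $\Phi_e\pair{a,r}$ extend $F(a,r)$, and define $R(a)(n)$ by recursion on $n$. The string $\rho=\Phi_e\pair{a,R(a)}[n]$ depends only on $\restr{a}{n}$ and $\restr{R(a)}{n}$. If $\restr{R(a)}{n}$ has $j$ nonzero entries and $|\rho|>j$, let $R(a)(n)=\rho(j)+1$. Otherwise let $R(a)(n)=0$.
\end{proof}

The following is a variant, with passes, of the construction of transparent cylinders in \cite{BP18,NP19}.

\begin{defi}
Let $\Xi$ be a problem. We call $p\in\baire$ a \emph{$\Xi$-play} if $\bar p=\pair{e,y}$ with $y\in\dom\Xi$ and $\Xi(y)\subseteq\dom\Phi_e$. Its \emph{value} is then $\Xi[p]:=\setof{\Phi_e(v)}{v\in\Xi(y)}$. For all other $p$ we let $\Xi[p]:=\varnothing$.

The \emph{deterministic part} \cite{GPV21} of $\Xi$ is the single-valued function given by $\Det\Xi(p)=z$ iff $\Xi[p]=\{z\}$.
\end{defi}

For $y\in\baire$ let $p_y$ be the sequence without zeros such that $\overline{p_y}=\pair{e,y}$, where $e$ is a fixed code of the identity. Then $\Xi[p_y]=\Xi(y)$ for $y\in\dom\Xi$. Hence the problem $p\mapsto\Xi[p]$, defined on the $\Xi$-plays, is equivalent to $\Xi$. In particular $\Det\Xi\leq\Xi$.

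\begin{lem}\label{lem:plays}
Let $\Xi$ be a problem.
\begin{enumerate}
\item $f\leq\Xi$ iff there is a total continuous $k$ with $\varnothing\neq\Xi[k(x)]\subseteq f(x)$ for all $x\in\dom f$.
\item $\Xi$ is deterministic iff $\Xi\leq\Det\Xi$. In this case there is a total continuous $k$ such that $\Xi[k(p)]$ is a one-element subset of $\Xi[p]$ for every $\Xi$-play $p$.
\item For every continuous $G:{\subseteq}(\baire)^3\to\baire$ there is a total continuous $R$ with the following property. If $p$ is a $\Xi$-play, $r=R(a,p)$, and $G(a,r,w)$ is defined for all $w\in\Xi[p]$, then $\Xi[r]=\setof{G(a,r,w)}{w\in\Xi[p]}$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) If $K,H$ witness $f\leq\Xi$, use the smn-theorem to find a code $e(x)$ for an extension of $H(x,\cdot)$, and apply Lemma \ref{lem:fix} to $\pair{e(x),K(x)}$. The converse is clear.

(2) By (1), every single-valued function reducible to $\Xi$ is reducible to $\Det\Xi$, which gives the equivalence. If $K,H$ reduce $p\mapsto\Xi[p]$ to $\Det\Xi$, apply (1) to the single-valued function $p\mapsto H(p,\Det\Xi(K(p)))$.

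(3) Choose a total continuous $c$ with $\Phi_{c(a,r,e)}(v)=G(a,r,\Phi_e(v))$ whenever the right-hand side is defined. Apply Lemma \ref{lem:fix} to the function sending $(\pair{a,p},r)$ to $\pair{c(a,r,e),y}$ when $\bar p=\pair{e,y}$.
\end{proof}

\section{Winning strategies for player I}\label{sec:games}

\subsection{Productive problems}

Given problems $V$ and $f$, the \emph{game $\mathcal G(V,f)$} is played as follows. In each round player $\I$ plays a number, and then player $\II$ plays a number or passes. Let $x$ and $y$ be the resulting sequences of numbers. Player $\II$ wins if $x\notin\dom f$, or if $y$ is infinite, $y\in\dom V$ and $V(y)\subseteq f(x)$.

We call this a \emph{$\Xi$-game} if $V\leq\Xi$ and for every $g\leq\Xi$ there is a continuous $j:\dom g\to\dom V$ with $V(j(x))\subseteq g(x)$ for all $x\in\dom g$. Player $\II$ wins a $\Xi$-game for $f$ iff $f\leq\Xi$. The $(\Xi,\pi)$-Wadge game is $\mathcal G(\pi\Xi\delta,f)$, where $\delta$ represents the input space of $\Xi$, and Theorem \ref{thm:NP} says that it is a $\Xi$-game. For an arbitrary problem $\Xi$, we obtain a $\Xi$-game from $V\pair{e,y}=\setof{\Phi_e(v)}{v\in\Xi(y)}$, defined when $y\in\dom\Xi$ and $\Xi(y)\subseteq\dom\Phi_e$. The next proposition shows that the choice of $V$ is irrelevant for player $\I$ as well, so we may speak of \emph{the} $\Xi$-game.

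\begin{defi}
A \emph{$\Xi$-productive function} for $f$ is a total continuous $s:\baire\to\dom f$ such that $\Xi[p]\not\subseteq f(s(p))$ for every $\Xi$-play $p$. If one exists, then $f$ is \emph{$\Xi$-productive}.
\end{defi}

\begin{prop}\label{prop:productive}
Player $\I$ has a winning strategy in a $\Xi$-game for $f$ iff $f$ is $\Xi$-productive. The translations between strategies and productive functions do not depend on $f$.
\end{prop}
\begin{proof}
($\Rightarrow$) Choose a continuous $j$ with $V(j(p))\subseteq\Xi[p]$ for all $\Xi$-plays $p$. By Lemma \ref{lem:fix} there is a total continuous $R$ with $\overline{R(p)}=j(p)$ for these $p$. Read $R(p)$ as a sequence of moves of player $\II$, and let $s(p)$ be the reply of the winning strategy. Then $s(p)\in\dom f$ for all $p$, and $V(j(p))\not\subseteq f(s(p))$ for all $\Xi$-plays $p$.

($\Leftarrow$) Let $s$ be productive. By Lemma \ref{lem:plays}(1) there is a total continuous $k$ with $\varnothing\neq\Xi[k(r)]\subseteq V(\bar r)$ whenever $\bar r\in\dom V$. Player $\I$ privately builds a sequence $r$ and plays $s(k(r))$. Before each move he appends to $r$ the code of the last move of player $\II$, if any, and then enough zeros to determine the next digit of $s(k(r))$. This is possible because $sk$ is total and continuous. In the end $\bar r$ is the sequence of player $\II$ and $s(k(r))\in\dom f$. If $\bar r\in\dom V$, then $V(\bar r)\not\subseteq f(s(k(r)))$.
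\end{proof}

\begin{lem}\label{lem:mono}
If $\Xi\leq\Theta$, $f\leq g$, and $f$ is $\Theta$-productive, then $g$ is $\Xi$-productive.
\end{lem}
\begin{proof}
Take a total continuous $k$ with $\varnothing\neq\Theta[k(p)]\subseteq\Xi[p]$ for all $\Xi$-plays $p$. Precomposing a $\Theta$-productive function for $f$ with $k$ gives a $\Xi$-productive function $s$ for $f$. Let $K,H$ witness $f\leq g$, and let $R(p)$ be given by Lemma \ref{lem:plays}(3) for the map $(r,w)\mapsto H(s(r),w)$. If $p$ is a $\Xi$-play and $\Xi[p]\subseteq g(KsR(p))$, then $\varnothing\neq\Xi[R(p)]\subseteq f(sR(p))$, a contradiction. So $KsR$ is $\Xi$-productive for $g$.
\end{proof}

\subsection{Dual principles}

\begin{defi}
A problem $S$ is a \emph{dual} of $\Xi$ if, for every problem $f$, player $\I$ has a winning strategy in the $\Xi$-game for $f$ iff $S\leq f$. A dual $S$ is \emph{uniform} if for every total continuous $s$ there is a single pair $K,H$ which reduces $S$ to every $f$ having $s$ as a $\Xi$-productive function.

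A \emph{basis} for $\Xi$ is a family of $\Xi$-productive problems such that every $\Xi$-productive problem lies above one of its members.
\end{defi}

By Proposition \ref{prop:productive} and Lemma \ref{lem:mono}, a dual is the same as a one-element basis, and having a dual depends only on the degree of $\Xi$. Under $\mathrm{AD}$, $S$ is a dual of $\Xi$ iff every $f$ satisfies exactly one of $f\leq\Xi$ and $S\leq f$.

Define the total problem
\[
\DIS_\Xi(p):=\begin{cases}\baire\smallsetminus\{z\},&\text{if }\Xi[p]=\{z\},\\ \baire,&\text{if $\Xi[p]$ is not a singleton.}\end{cases}
\]
For $\Xi=\id$ this is equivalent to Brattka's $\DIS$.

\begin{thm}\label{thm:dual}
Suppose that $\Xi$ is deterministic or that $f$ is single-valued. Then player $\I$ has a winning strategy in the $\Xi$-game for $f$ iff $\DIS_\Xi\leq f$. If $\Xi$ is deterministic, then $\DIS_\Xi$ is a uniform dual of $\Xi$.
\end{thm}
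\begin{proof}
($\Rightarrow$) Let $s$ be productive for $f$. If $\Xi[p]=\{z\}$ then $z\notin f(s(p))$. Hence $f(s(p))\subseteq\DIS_\Xi(p)$ for all $p$. This is a reduction, and it depends only on $s$.

($\Leftarrow$) If $\Xi$ is deterministic, then the map $k$ from Lemma \ref{lem:plays}(2) is productive for $\DIS_\Xi$, and Lemma \ref{lem:mono} applies. Now let $f$ be single-valued and let $K,H$ witness $\DIS_\Xi\leq f$. Let $R(p)$ be given by Lemma \ref{lem:plays}(3) for the map $(r,w)\mapsto H(r,w)$. Suppose $p$ is a $\Xi$-play and $\Xi[p]\subseteq f(KR(p))$. Then $\Xi[R(p)]$ is a singleton contained in $\DIS_\Xi(R(p))$, which is absurd. So $KR$ is productive for $f$.
\end{proof}

All constructions so far are effective. Hence Theorem \ref{thm:dual} remains true if strategies and reductions, including those in the hypotheses, are required to be computable.

The theorem applies to the eraser game and the backtrack game, whose parameters are single-valued. It also applies to each Baire class. For $1\leq\alpha<\omega_1$, let $J_\alpha$ be the parallelization of the characteristic function of a $\boldsymbol\Pi^0_\alpha$-complete set. A problem has a realizer of Baire class $\alpha$ iff it is reducible to $J_\alpha$ \cite[Section 4.3]{NP19}.

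\begin{cor}[ZFC]
Let $f$ have Borel domain and Borel graph, and let $1\leq\alpha<\omega_1$. Then either $f$ has a realizer of Baire class $\alpha$ or $\DIS_{J_\alpha}\leq f$, but not both.
\end{cor}
\begin{proof}
The $J_\alpha$-game given by $V\pair{e,y}=\Phi_e(J_\alpha(y))$ is Borel, and hence determined.
\end{proof}

Under $\mathrm{ZF}+\mathrm{DC}+\mathrm{AD}$ the same holds for every problem $f$. Some hypothesis of this kind is needed for every $\Xi$, as the following variant of Brattka's Bernstein set argument \cite{Bra23} shows.

\begin{prop}[ZFC]
If $\dom\Xi\neq\varnothing$, then there is no least problem which is not reducible to $\Xi$.
\end{prop}
\begin{proof}
Let $S\nleq\Xi$, and let $\mathfrak c=2^{\aleph_0}$. There are at most $\mathfrak c$ continuous images of $\dom S$. By transfinite recursion, choose distinct points $x_\xi$, $\xi<\mathfrak c$, so that $X=\setof{x_\xi}{\xi<\mathfrak c}$ contains no such image of cardinality $\mathfrak c$. List the total continuous functions as $k_\xi$, $\xi<\mathfrak c$. Pick $z_\xi\in\Xi[k_\xi(x_\xi)]$ if this set is nonempty, and let $z_\xi$ be arbitrary otherwise. Define $f$ on $X$ by $f(x_\xi)=\baire\smallsetminus\{z_\xi\}$. By Lemma \ref{lem:plays}(1), $f\nleq\Xi$.

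Suppose $K,H$ witness $S\leq f$. Then $K[\dom S]\subseteq X$ has cardinality less than $\mathfrak c$, so some $z$ solves all instances of $f$ in this set. Thus $H(\cdot,z)$ is a continuous realizer of $S$, and $S\leq\Xi$, a contradiction.
\end{proof}

\section{Degrees without a dual principle}\label{sec:nodual}

The results of this section come from testing a reduction of $S$ on solutions $\pair{t,u}$ whose \emph{tag} $t$ contains a code of that very reduction. For $A\subseteq\baire$ we write $A_t:=\setof{u}{\pair{t,u}\in A}$.

\subsection{Testing a reduction}

\begin{lem}\label{lem:test}
For every problem $\Xi$ there is a continuous partial function $q$ with the following property. Let $S$ be a problem and $t=\pair{a,c,h,y}$, where $\Phi_c$ is a $\Xi$-productive function for $S$ and $y\in\dom\Xi$. Then $q(t)\in\dom S$, and the set
\[
B_S(t):=\setof{u\in\Xi(y)}{\Phi_h\pair{q(t),\pair{t,u}}\text{ is undefined or not in }S(q(t))}
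\]
is nonempty.
\end{lem}
\begin{proof}
Let $R$ be given by Lemma \ref{lem:plays}(3) for $G(t,r,u)=\Phi_h\pair{\Phi_c(r),\pair{t,u}}$, where $c,h$ are read off from $t$. Put $r=R(t,p_y)$ and $q(t)=\Phi_c(r)$. If $B_S(t)$ were empty, then $\varnothing\neq\Xi[r]\subseteq S(\Phi_c(r))$, contradicting productivity.
\end{proof}

Since we cannot choose points from arbitrary sets, we will use the following substitute.

\begin{lem}\label{lem:E}
There is a map assigning to all $D,B\subseteq\baire$ with $D\neq\varnothing$ a nonempty set $E(D,B)\subseteq\baire$ such that
\begin{enumerate}
\item $D\not\subseteq E(D,B)$;
\item if $B\neq\varnothing$ and $B\cap E(D,B)=\varnothing$, then $D=B$ and this set is a singleton.
\end{enumerate}
\end{lem}
\begin{proof}
If $D$ is a singleton, let $D^-=\varnothing$. Otherwise consider the first position at which two elements of $D$ differ, and let $D^-$ consist of the elements of $D$ with the least entry there; then $\varnothing\neq D^-\subsetneq D$. Put
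\[
E(D,B)=\begin{cases}(\baire\smallsetminus D)\cup B,&\text{if }\varnothing\neq D\cap B\neq D,\\ (\baire\smallsetminus D)\cup D^-,&\text{otherwise.}\end{cases}
\]
This set is nonempty and satisfies (1). Under the hypothesis of (2) we are in the second case and $B\subseteq D$. Hence $B=D$, and so $D^-=\varnothing$.
\end{proof}

\begin{thm}\label{thm:uniform}
A problem $\Xi$ has a uniform dual iff it is deterministic.
\end{thm}
\begin{proof}
One direction is Theorem \ref{thm:dual}. Let $S$ be a uniform dual, and let $\Phi_c$ be productive for $S$. Let $K$ and $\Phi_h$ reduce $S$ to every problem for which the identity is productive. Given $y\in\dom\Xi$, put $t=\pair{0^\nat,c,h,y}$ and $x=K(q(t))$, and take $u\in B_S(t)$.

Suppose $\Xi[x]\neq\{\pair{t,u}\}$. Define $f(x)=\{\pair{t,u}\}$. For $p\neq x$, let $f(p)=E(\Xi[p],\varnothing)$ if $p$ is a $\Xi$-play and $f(p)=\baire$ otherwise. The identity is productive for $f$, but the reduction fails on the instance $q(t)$ and the solution $\pair{t,u}$. Hence $\Xi[x]=\{\pair{t,u}\}$. As $x$ depends continuously on $y$ and $u\in\Xi(y)$, we get $\Xi\leq\Det\Xi$.
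\end{proof}

\subsection{Problems with sections}

Without uniformity the reduction may depend on $f$, so we need a single $f$ which defeats all reductions at once. Tags allow us to deal with each reduction in a separate part of the solution space. The following property then lets us discard the other parts.

\begin{defi}
A problem $\Theta$ \emph{has sections} if there is a total continuous $m$ such that for every $\Theta$-play $p$ there is some $t$ with $\varnothing\neq\Theta[m(p,t)]\subseteq\Theta[p]_t$.
\end{defi}

\begin{thm}\label{thm:sections}
Let $\Xi\leq\Theta$, where $\Theta$ has sections. If $\Xi$ has a basis indexed by $\baire$, and in particular if $\Xi$ has a dual, then $\Xi\leq\Det\Theta$.
\end{thm}
\begin{proof}
Let $(S_a)_{a\in\baire}$ be a basis, and let $m$ witness that $\Theta$ has sections. For $p\in\baire$ let
\[
T(p):=\setof{t}{\varnothing\neq\Theta[m(p,t)]\subseteq\Theta[p]_t}.
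\]
This set is nonempty for every $\Theta$-play $p$. For $t=\pair{a,c,h,y}$, let $B(t):=B_{S_a}(t)$ if $\Phi_c$ is $\Xi$-productive for $S_a$ and $y\in\dom\Xi$, and let $B(t):=\varnothing$ otherwise. Define a total problem $f$ by specifying its sections:
\[
f(p)_t:=\begin{cases}E(\Theta[p]_t,B(t)),&\text{if }t\in T(p),\\ \baire,&\text{otherwise.}\end{cases}
\]
By Lemma \ref{lem:E}(1), $\Theta[p]\not\subseteq f(p)$ for every $\Theta$-play $p$. So $f$ is $\Theta$-productive, and by Lemma \ref{lem:mono} it is $\Xi$-productive. Hence $S_a\leq f$ for some $a$, say via $K$ and $\Phi_h$. Fix $c$ such that $\Phi_c$ is $\Xi$-productive for $S_a$.

Given $y\in\dom\Xi$, put $t=\pair{a,c,h,y}$ and $x=K(q(t))$. By Lemma \ref{lem:test}, $B(t)$ is a nonempty subset of $\Xi(y)$. Since the reduction is correct on the instance $q(t)$, we have $B(t)\cap f(x)_t=\varnothing$. Therefore $t\in T(x)$, and Lemma \ref{lem:E}(2) gives $\Theta[x]_t=B(t)=\{u\}$ for some $u\in\Xi(y)$. By the definition of $T(x)$ it follows that $\Theta[m(x,t)]=\{u\}$. The map $y\mapsto m(x,t)$ is continuous, so $\Xi\leq\Det\Theta$.
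\end{proof}

\begin{cor}\label{cor:sections}
If $\Xi$ has sections, then the following are equivalent: $\Xi$ is deterministic; $\Xi$ has a dual; $\Xi$ has a basis indexed by $\baire$.
\end{cor}
\begin{proof}
Combine Theorem \ref{thm:dual} with Theorem \ref{thm:sections} for $\Theta=\Xi$.
\end{proof}

\subsection{Applications}

Let $X\subseteq\baire$ and let $F$ be single-valued. We use the following representative of the compositional product $\C_X\star F$. An instance is a pair $\pair{y,c}$ such that $y\in\dom F$ and $\Phi_c(F(y))$ enumerates cylinders whose union has nonempty complement $A$ in $X$. Its solutions are the pairs $\pair{F(y),v}$ with $v\in A$. For $F=\id$ this is equivalent to closed choice $\C_X$. Recall also that $\WKL\equiv\C_{2^\nat}$.

\begin{prop}\label{prop:choice}
The problem $\Theta=\C_X\star F$ has sections.
\end{prop}
\begin{proof}
Let $p$ be a $\Theta$-play with $\bar p=\pair{e,\pair{y,c}}$, and let $A$ be as above. Let $A'$ be the set of $v\in A$ such that $\Phi_e\pair{F(y),v}$ has even part $t$. A point $v\in A$ lies outside $A'$ iff the even part of some $\Phi_e\pair{F(y),v}[n]$ disagrees with $t$. So we can find, continuously in $c,e,t$, a code $c'$ such that $\Phi_{c'}(F(y))$ enumerates cylinders whose union has complement $A'$ in $X$. Let $e'$ code the odd part of $\Phi_e$. By Lemma \ref{lem:fix} we can arrange $\overline{m(p,t)}=\pair{e',\pair{y,c'}}$. Then $\Theta[m(p,t)]=\Theta[p]_t$ whenever the latter is nonempty.
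\end{proof}

\begin{prop}\label{prop:two}
Every problem $\Theta$ with codomain $\{0,1\}$ has sections.
\end{prop}
\begin{proof}
Call a finite string $\sigma$ \emph{mixed} if for both $i<2$ there is an instance $y^{\sigma,i}$ extending $\sigma$ with $\Theta(y^{\sigma,i})=\{i\}$, and fix such instances. Prefixes of mixed strings are mixed. If $\sigma$ is not mixed, let $i_\sigma$ be the least answer which is correct for all instances extending $\sigma$. For $y\in\dom\Theta$, let $i(y)=i_\sigma$ if $\sigma$ is the shortest prefix of $y$ which is not mixed, and let $i(y)=\min\Theta(y)$ if all prefixes are mixed. In both cases $i(y)\in\Theta(y)$.

Given $t$ and a $\Theta$-play $p$ with $\bar p=\pair{e,y}$, we describe $\overline{m(p,t)}=\pair{e',y'}$. By Lemma \ref{lem:fix} it suffices to do so continuously. We then check the required inclusion for $t$ equal to the even part of $\Phi_e(i(y))$.

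If the empty string is not mixed, then $i(y)$ is constant. Let $y'=y$, and let $\Phi_{e'}$ be constant with value the odd part of $\Phi_e(i(y))$. The inclusion is clear.

Otherwise, let $\Phi_{e'}$ be the odd part of $\Phi_e$, and copy $y$ to $y'$ digit by digit. Suppose the mixed string $\sigma=\restr{y}{n}$ has been copied.
\begin{enumerate}
\item If $\tau=\restr{y}{(n+1)}$ is not mixed, stop copying and let $y'=y^{\sigma,i_\tau}$.
\item Otherwise, if the even part of $\Phi_e(j)[n]$ disagrees with $t$ for some $j<2$, take the least such $j$, stop copying and let $y'=y^{\sigma,1-j}$.
\item Otherwise, copy the next digit.
\end{enumerate}
Let $t$ be the even part of $\Phi_e(i(y))$. If we stop, then in either case $\Theta(y')=\{i(y)\}$. If we never stop, then $y'=y$, and $\Phi_e(j)$ has even part $t$ for every $j\in\Theta(y)$. Either way, $\varnothing\neq\Theta[m(p,t)]\subseteq\Theta[p]_t$.
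\end{proof}

This completes the proof of Theorem \ref{thm:main}(3). Since Theorem \ref{thm:sections} only requires an upper bound with sections, it also excludes whole intervals of degrees.

\begin{cor}\label{cor:gap}
Let $F$ be single-valued. If $\Xi\leq\WKL\star F$ and $\Xi\nleq F$, then $\Xi$ has no basis indexed by $\baire$, and in particular no dual.
\end{cor}
\begin{proof}
By Theorem \ref{thm:sections} and Proposition \ref{prop:choice}, it suffices to show $\Det(\C_{2^\nat}\star F)\leq F$. This is the usual compactness argument, cf.\ \cite{BG11}. Given a play with value $\{z\}$, one application of $F$ yields an enumeration of the complement of a nonempty closed $A\subseteq2^\nat$ and a code of a function which is constantly $z$ on $A$. To find $z(n)$, wait until $2^\nat$ is covered by finitely many cylinders, each of which has either been removed or is seen to produce one and the same $n$th digit. By compactness this happens, and since $A\neq\varnothing$ the digit is $z(n)$.
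\end{proof}

\begin{cor}
None of the following problems has a dual, or even a basis indexed by $\baire$:
\begin{enumerate}
\item any discontinuous problem below $\WKL$, such as $\DIS$, $\mathrm{ACC}_\nat$, $\mathrm{LLPO}$, $\mathrm{WWKL}$ and $\WKL$;
\item $\C_\mathbb{R}$;
\item the jumps $\WKL^{(n)}$ and Ramsey's theorem $\mathrm{RT}^n_k$, for $n\geq1$ and $k\geq2$;
\item $\C_{\baire}$.
\end{enumerate}
\end{cor}
\begin{proof}
For (1), take $F=\id$ in Corollary \ref{cor:gap}.

For (2), recall that $\C_\mathbb{R}\equiv\WKL\times\C_\nat$ and that $\C_\nat$ is equivalent to a single-valued $F$ \cite{BdBP12}. We have $\WKL\nleq\C_\nat$, since relative to any oracle there is a computable infinite binary tree without computable paths.

For (3), let $F$ be the $n$-fold composition of $\lim$. Then $\WKL^{(n)}\leq\WKL\star F$, and the same trees, taken relative to the $n$th jump of the oracle, show $\WKL^{(n)}\nleq F$. The parallelization of $\mathrm{RT}^n_k$ is equivalent to $\WKL^{(n)}$ \cite{BR17}, and $F$ is parallelizable. Hence also $\mathrm{RT}^n_k\leq\WKL\star F$ and $\mathrm{RT}^n_k\nleq F$.

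For (4), use Corollary \ref{cor:sections} and Proposition \ref{prop:choice}. The values of $\Det\C_{\baire}$ are hyperarithmetical in the argument. By Kleene's theorem, relative to any oracle there is a computable ill-founded tree without hyperarithmetical paths. So $\C_{\baire}$ is not deterministic.
\end{proof}

\section{A non-deterministic degree with a dual principle}\label{sec:example}

The results so far suggest that only deterministic problems have duals. We now refute this. Let $\LPO(u)=0$ if $u=0^\nat$, and $\LPO(u)=1$ otherwise. Let $\Inf(y)=1$ if $y$ has infinitely many nonzero entries, and $\Inf(y)=0$ otherwise. Define the total problem
\[
\Lambda\pair{u,b,y}:=\begin{cases}\{\LPO(u)\},&\text{if }b=0^\nat,\\ \{\Inf(y),2\},&\text{otherwise.}\end{cases}
\]
Every instance has exactly one solution in $\{0,1\}$.

\begin{prop}\label{prop:nondet}
The problem $\Lambda$ is not deterministic.
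\end{prop}
\begin{proof}
Otherwise, by Lemma \ref{lem:plays}(2), there are a total continuous $k$ and a function $h$ with $h(x)\in\Lambda(x)$ and $\Lambda[k(x)]=\{h(x)\}$ for all $x$. Write $\overline{k(x)}=\pair{e,\pair{u',b',y'}}$. For $i<3$, let $h_i(x)$ be the first entry of $\Phi_e(i)[n]$ if this string is nonempty for some $n$. Each $h_i$ is locally constant on an open domain, and $h(x)=h_i(x)$ for all $i\in\Lambda\pair{u',b',y'}$. In particular, $h(x)$ is always one of $h_0(x)$ and $h_1(x)$. Moreover, $h$ equals $h_2$ where $b'\neq0^\nat$ and $h_{\LPO(u')}$ elsewhere. So $h^{-1}(1)$ is a Boolean combination of open sets.

At $x_0=\pair{0^\nat,0^\nat,0^\nat}$ we have $h(x_0)=0$. So for some $i<2$, $h_i=0$ on an open neighborhood $U$ of $x_0$. Take $x_1=\pair{u,0^\nat,y}\in U$ with $u\neq0^\nat$. Then $h(x_1)=1$, so $h_{1-i}=1$ on a neighborhood $U'\subseteq U$ of $x_1$. Choose a nonempty basic open $W\subseteq U'$ on which $b\neq0^\nat$. On $W$ the function $h$ takes values in $\{0,1\}$, so $h\pair{u,b,y}=\Inf(y)$ there. Thus $h^{-1}(1)\cap W$ is a dense $G_\delta$ subset of $W$ with dense complement. By the Baire category theorem it is not $F_\sigma$, a contradiction.
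\end{proof}

We now define the dual. Let $p$ be a $\Lambda$-play with $\bar p=\pair{e,\pair{u,b,y}}$. Write $z_i=\Phi_e(i)$ and $z_i[n]=\Phi_e(i)[n]$, and let $j(p)$ be the solution of $\pair{u,b,y}$ which lies in $\{0,1\}$. We say that
\begin{enumerate}
\item $p$ is \emph{flagged} if, for some $n$ with $\restr{b}{n}=0^n$, one of $z_0[n]$ and $z_1[n]$ has a nonzero entry in its even part;
\item $p$ \emph{escapes} if $b\neq0^\nat$ and $p$ is not flagged.
\end{enumerate}
Both conditions are open on the set of $\Lambda$-plays. Let $\psi(p)=z_2$ if $p$ escapes, and $\psi(p)=z_{j(p)}$ otherwise. Put $S(p)=\baire\smallsetminus\{\psi(p)\}$ if $p$ is a $\Lambda$-play, and $S(p)=\baire$ otherwise. Since $\psi(p)\in\Lambda[p]$, the identity is $\Lambda$-productive for $S$.

\begin{thm}[$\mathrm{ZF}+\mathrm{DC}+\mathrm{AD}$]\label{thm:example}
Every problem $f$ satisfies exactly one of $f\leq\Lambda$ and $S\leq f$. Hence $S$ is a dual of $\Lambda$.
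\end{thm}
\begin{proof}
As $S$ is $\Lambda$-productive, $S\nleq\Lambda$, so the alternatives exclude each other. Let $V\pair{x,c}=\setof{\pair{c,w}}{w\in f(x)}$ for $x\in\dom f$ and $c\in\baire$, and consider the game $\mathcal G(V,S)$. A winning strategy for player $\II$ gives $S\leq f$. So suppose that player $\I$ has a winning strategy. We show $f\leq\Lambda$.

Let $x\in\dom f$. Put $c_m=0^m1^\nat$ for $m\in\nat$, and $c_\infty=0^\nat$. For $m\leq\infty$, let $p_m$ be the reply of the strategy when player $\II$ plays $\pair{x,c_m}$ without passing. Since $V\pair{x,c_m}\not\subseteq S(p_m)$, the sequence $p_m$ is a $\Lambda$-play and
\[
\psi(p_m)=\pair{c_m,w_m}\quad\text{for some }w_m\in f(x).
\]
Write $\overline{p_m}=\pair{e_m,\pair{u_m,b_m,y_m}}$ and $z_{m,i}=\Phi_{e_m}(i)$. The components of $\overline{p_m}$ depend continuously on $x$, and $e_m\to e_\infty$ as $m\to\infty$.

\begin{clm}
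For $m\in\nat$, the play $p_m$ is flagged or escapes.
\end{clm}

This is clear if $b_m\neq0^\nat$. If $b_m=0^\nat$, then $z_{m,j(p_m)}=\pair{c_m,w_m}$ has nonzero even part, so $p_m$ is flagged.

\begin{clm}
If $b_\infty\neq0^\nat$, then $w_\infty$ is the odd part of $z_{\infty,i}$ for an $i$ which can be read off from a finite part of $p_\infty$.
\end{clm}

If $p_\infty$ escapes, take $i=2$. Otherwise $p_\infty$ is flagged, say by $z_{\infty,l}[n]$ with $l<2$. Since $z_{\infty,j(p_\infty)}=\pair{0^\nat,w_\infty}$ has zero even part, we have $j(p_\infty)=1-l$. Take $i=1-l$.

\medskip
We run the following procedure on $x$. At stage $n=0,1,\ldots$:
\begin{enumerate}
\item If $b_\infty(n)\neq0$, halt with output $w^*=w_\infty$.
\item Otherwise, let $m(n)$ be the least $m\in\nat$ with $\restr{e_m}{n}=\restr{e_\infty}{n}$. If $p_{m(n)}$ escapes, halt with output $w^*=w_{m(n)}$, which is the odd part of $z_{m(n),2}$.
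\item Otherwise $p_{m(n)}$ is flagged, and we go on to stage $n+1$.
\end{enumerate}
By the two claims, what happens at each stage is determined by a finite part of $x$, and $w^*$ depends continuously on $x$ on the open subset of $\dom f$ where the procedure halts.

Define $K(x)=\pair{u_\infty,b,y}$ as follows. Let $b(n)=1$ if the procedure halts at stage $n$, and $b(n)=0$ otherwise. Let $y(n)=0$ unless the procedure halts at a stage $N$ with $1\leq N\leq n$. In that case put $m=m(N-1)$ and
\[
y(n)=\begin{cases}y_m(n),&\text{if }\restr{b_m}{n}\neq0^n,\\ 1,&\text{if }\restr{b_m}{n}=0^n\text{ and }\restr{u_m}{n}\neq0^n,\\ 0,&\text{otherwise.}\end{cases}
\]
Then $K$ is continuous. If the procedure halts at a stage $N\geq1$, then $\Inf(y)=j(p_{m(N-1)})$.

For $i\in\Lambda(K(x))$, define
\[
H(x,i)=\begin{cases}w^*,&\text{if $i=2$ or the procedure halts at stage $0$,}\\ w_{m(N-1)},&\text{if $i<2$ and it halts at a stage $N\geq1$,}\\ w_\infty,&\text{if it never halts.}\end{cases}
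\]
Note that $i=2$ is a solution only if the procedure halts. In all cases $H(x,i)\in f(x)$, so it remains to show that $H$ is continuous on its domain.

In the second case, with $m=m(N-1)$, the play $p_m$ is flagged and $i=j(p_m)$. So $H(x,i)$ is the odd part of $z_{m,i}$. In the third case $b_\infty=0^\nat$ and $i=\LPO(u_\infty)=j(p_\infty)$. So $H(x,i)$ is the odd part of $z_{\infty,i}$. If the procedure halts on $x$, then $N$ and, for $N\geq1$, also $m(N-1)$ are constant near $x$. Hence $H$ is continuous at $(x,i)$.

Suppose the procedure never halts on $x$, and fix $n$. For all $x'$ sufficiently close to $x$, it passes stage $n$ without halting, and the string $\restr{e_\infty}{n}$ is the same for $x'$ as for $x$. If $i\in\Lambda(K(x'))$, then $H(x',i)$ is the odd part of the sequence $z_{m,i}$ belonging to $x'$, where $m=\infty$ or $m=m(N-1)$ with $N-1\geq n$. In both cases $\restr{e_m}{n}=\restr{e_\infty}{n}$. Hence $H(x',i)$ extends the odd part of the string $\Phi_{e_\infty}(i)[n]$ belonging to $x$. As $n$ grows these strings converge to $H(x,i)$, so $H$ is continuous at $(x,i)$.
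\end{proof}

Together with Proposition \ref{prop:nondet}, this proves Theorem \ref{thm:main}(4). If $f$ has Borel domain and Borel graph, then the game in the proof is Borel. So for such $f$ the dichotomy is a theorem of ZFC.

Theorems \ref{thm:dual} and \ref{thm:sections} give a sufficient and a necessary condition for the existence of a dual. These coincide for problems with sections, and Theorem \ref{thm:example} shows that the sufficient condition is not necessary in general. We leave open what happens for the remaining problems.

\begin{qu}\label{qu}
Assuming $\mathrm{AD}$, is there a structural description of the non-deterministic degrees which have a dual, at least among problems with finite codomain?
\end{qu}

\end{document}
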